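\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\Picc}{{\mathbf{Pic}}}
\newcommand{\Divv}{{\mathbf{Div}}}
\newcommand{\pf}{{\rm pf}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
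\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ta}{Ta}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dlog}{dlog}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\begin{document}
\title[Duality for arbitrary tori on regular curves]{Duality for cohomology of arbitrary tori on regular curves over local fields of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\emph{Abstract.}
We prove a duality theorem, including the $p$-primary part, for the \'etale cohomology of an arbitrary torus on an arbitrary regular curve over a local field of characteristic $p>0$. This was known in nonzero degrees for split tori on curves with a smooth compactification. We also settle the case of degree zero: we compute the kernel of the pairing, and show that the pairing becomes perfect after a derived completion. A Poitou--Tate sequence over the function field follows.
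\end{quote}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}
By a theorem of Lichtenbaum \cite{Lichtenbaum}, the Brauer group and the Picard group of a smooth projective curve over a $p$-adic field are dual to each other. Scheiderer and van Hamel \cite{SvH} generalized this to all tori on all smooth curves over a $p$-adic field. Duality of this kind underlies the local-global theory of tori over $p$-adic function fields developed by Harari, Scheiderer and Szamuely \cite{HS}, \cite{HSS}.

Over a local field of characteristic $p$, the case of $\G_m$ on a smooth projective curve is due to Saito \cite{Saito}. Krishna, Rathore and Sadhukhan \cite{KRS} treated $\G_m$ on an open subset of such a curve, in every degree except zero. Subsequent work of Krishna and Majumder \cite{KM1}, \cite{KM2}, \cite[Chap.~8]{Majumder} gives duality theorems for logarithmic Hodge--Witt sheaves with modulus. The coefficients in these results are untwisted, and to our knowledge the theorem of Scheiderer and van Hamel has had no analogue for non-split tori in characteristic $p$.

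We prove this analogue here. We impose no condition on the torus, we assume only that the curve is regular, and we cover all degrees.

\subsection{Duality for cohomology of tori}
Let $k$ be a local field of characteristic $p>0$. Let $U$ be a regular curve over $k$, with regular projective compactification $X$ and function field $K$. Write $K_x$ for the completion of $K$ at a closed point $x$, and put $U_\infty=\coprod_{x\in X\setminus U}\Spec(K_x)$. For a torus $T$ over $U$, let $H^q_{cc}(U,T)$ be the cohomology of $U$ relative to $U_\infty$. Let $T'$ be the dual torus, whose characters are the cocharacters of $T$.

The groups $H^q(U,T)$ and $H^q_{cc}(U,T)$ are torsion for $q\ge2$, and we regard them as discrete. For $q\le1$ they have canonical topologies, coming from the topology of $k$ through generalized Jacobians (see \S~\ref{sec:Top} and \S~\ref{sec:Proj}). For $T=\G_m$, the groups and topologies in the next theorem are those of \cite{KRS}. We write $A^\pf$ for the completion of $A$ with respect to its open subgroups of finite index.

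\begin{thm}\label{thm:Main}
Let $T$ be any torus over a regular curve $U$ over $k$. The cup product pairings
\[
H^q(U,T)\times H^{3-q}_{cc}(U,T')\to\Q/\Z
\]
induce perfect pairings of topological abelian groups
\begin{gather*}
H^1(U,T)^\pf\times H^2_{cc}(U,T')\to\Q/\Z,\\
H^2(U,T)\times H^1_{cc}(U,T')^\pf\to\Q/\Z,\\
H^3(U,T)\times H^0_{cc}(U,T')^\pf\to\Q/\Z.
\end{gather*}
All cohomology groups of degree greater than three vanish.
\end{thm}

When $T$ is split and $X$ is smooth over $k$, this is \cite[Thm.~1.1]{KRS}.

\begin{remk}\label{remk:wild}
Wild ramification creates two difficulties, already on $U=\A^1_k$. First, a cover which splits $T$ need not have a smooth compactification, so that \cite{KRS} does not apply to it. An example is $y^p-y=tx^p$, where $p\ge3$ and $t$ is a uniformizer of $k$. Second, the Galois cohomology groups that occur in descent need not be finite. For the norm one torus of the cover $y^p-y=x$, the group $H^1(U,T)=k^\times/k^{\times p}$ is uncountable.
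\end{remk}

Regularity of $U$ cannot be dropped, see Remark~\ref{remk:sing}.

\subsection{Duality in degree zero}
If $U$ is projective, the case $q=0$ is contained in Theorem~\ref{thm:Main} by symmetry. For affine curves, it was pointed out in \cite[Rem.~1.2]{KRS} that the pairing can be degenerate when $q=0$. We determine exactly what happens.

Let $U$ be affine. Choose a connected finite \'etale Galois cover $V\to U$, with group $G$, which splits $T$. Let $M$ be the $G$-module of cocharacters of $T$ and let $Y$ be the regular compactification of $V$. Let $\Gamma\subset\Pic^0(Y)$ be the group of classes of degree zero divisors supported on $Y\setminus V$, and put
\[
\Lambda=(M\otimes\Gamma)^G\subset M\otimes\Pic^0(Y).
\]
Let $\rho$ be the rank of $\Lambda$. The closure of $\Lambda$ is the product of a finite group and $\Z_p^{\rho_p}$, for some $\rho_p\le\rho$.

\begin{thm}\label{thm:Zero}
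Let $T$ be any torus over a regular affine curve $U$ over $k$.
\begin{enumerate}
\item The cup product induces an isomorphism
\[
{\varprojlim}_n\,H^1_{\rm fppf}(U,T[n])\xrightarrow{\cong}\Hom(H^3_{cc}(U,T'),\Q/\Z).
\]
\item The group $H^3_{cc}(U,T')$ maps onto the group of continuous characters of $H^0(U,T)$, with kernel isomorphic to
\[
(\Q_p/\Z_p)^{\rho-\rho_p}\oplus\bigoplus_{\ell\ne p}(\Q_\ell/\Z_\ell)^{\rho}.
\]
\end{enumerate}
In particular, $H^0(U,T)^\pf\times H^3_{cc}(U,T')\to\Q/\Z$ is perfect if and only if $\Lambda$ is finite.
\end{thm}

For instance, the pairing is perfect if $Y\setminus V$ is a single point. On the other hand, let $P$ be a point of infinite order in the formal group of an elliptic curve $E$, and let $a\in\Z_p\setminus\Q$. For $\G_m$ on $E\setminus\{0,P,aP\}$ we have $\rho=2$ and $\rho_p=1$.

\subsection{Duality over the function field}
Let $T$ be a torus over $K$. It extends to a torus over every small enough open $U\subset X$. Put $C(K,T)=\varprojlim_U H^1_{cc}(U,T)$, with the inverse limit topology. Let $\bP^q(T)$ be the restricted product of the groups $H^q(K_x,T)$ with respect to the subgroups $H^q(\wh\sO_{X,x},T)$, over all closed points of $X$. Let $\Sha^q(T)$ be the kernel of $H^q(K,T)\to\bP^q(T)$. We write $A^\star$ for the group of continuous homomorphisms $A\to\Q/\Z$. A character of $H^1(K,T)$ is called continuous if it is continuous on $H^1(U,T)$ for all small $U$.

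\begin{thm}\label{thm:Field}
For every torus $T$ over $K$, there are perfect pairings
\[
H^2(K,T')\times C(K,T)^\pf\to\Q/\Z,\qquad \Sha^2(T')\times\Sha^1(T)\to\Q/\Z,
\]
the second between finite groups. There is an exact sequence
\begin{multline*}
0\to\bP^0(T)/T(K)\to C(K,T)\to H^1(K,T)\to\bP^1(T)\\
\to H^1(K,T')^\star\to H^2(K,T)\to\big(\bP^0(T')/T'(K)\big)^\star\to0,
\end{multline*}
where $\bP^0(T')/T'(K)$ has the topology induced from $C(K,T')$.
\end{thm}

For $T=\G_m$ and smooth $X$, the first pairing is that of \cite[Thm.~1.3]{KRS}. The other statements are the analogues in characteristic $p$ of \cite[Thm.~4.1]{HS} and of the Poitou--Tate sequence of \cite{HSS}.

\subsection{Outline of the proofs}
We collect known results in \S~\ref{sec:Prelim} and construct the pairings in \S~\ref{sec:Pairing}. To pass from $\G_m$ to a general torus, we resolve the torus by Weil restrictions of $\G_m$. Such a resolution can be dualized once certain continuous homomorphisms are known to have closed image. We prove this over $K_x$ in \S~\ref{sec:Local}. Over $U$, the main point is that $H^2_{cc}(U,T)$ is countable for every torus $T$. Baire's theorem then gives the required closedness.

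In \S~\ref{sec:Split} we prove the duality for the Brauer group of a regular affine curve. We use Serre duality and the Cartier operator, in the manner of Milne \cite{Milne}, and we do not use the duality theorems of \cite{KRS}. Theorem~\ref{thm:Main} is proved for affine curves in \S~\ref{sec:Affine} and for projective curves in \S~\ref{sec:Proj}. The last two sections contain the proofs of Theorems~\ref{thm:Zero} and~\ref{thm:Field}.

\subsection{Notations}
A curve is an integral separated $k$-scheme of finite type and dimension one. It is either affine or projective. We write $\sO_x$ for the \emph{completed} local ring at a closed point $x$, and $\fm_x$ for its maximal ideal. Cohomology is \'etale unless stated otherwise, and $\ell$ is a prime different from $p$.

For an abelian group $A$, we denote by $A[n]$, $A/n$ and $A\{\ell\}$ its $n$-torsion, the quotient $A/nA$ and its $\ell$-primary torsion. We put $A^\vee=\Hom(A,\Q/\Z)$ and $\Ta(A)=\varprojlim_nA[n]$. The group $\Q/\Z$ is discrete. If $B$ is a discrete torsion group and a pairing induces a bijection $B\to A^\star$, then $A^\pf\times B\to\Q/\Z$ is perfect by Pontryagin duality. We always prove perfectness in this form.

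\section{Recollection of known results}\label{sec:Prelim}
This section contains the facts about topological groups, two-dimensional local fields and curves on which the proofs rest.

\subsection{Pro-countable groups}
We call a topological abelian group \emph{pro-countable} if it is the inverse limit of a sequence of countable discrete groups. Equivalently, it is Polish and its open subgroups form a basis at zero. This class is stable under closed subgroups, quotients by closed subgroups and countable products. It contains $H(k)$ for each commutative $k$-group scheme $H$ locally of finite type with countably many components.

\begin{lem}\label{lem:Top}
Let $g\colon B\to C$ be a continuous homomorphism of pro-countable groups.
\begin{enumerate}
\item If $\coker(g)$ is countable, then $g$ is open. If $g(B)$ is closed, then $B/\Ker(g)\to g(B)$ is a homeomorphism.
\item Every continuous character of a subgroup of $B$ extends to a continuous character of $B$. This holds for any group whose open subgroups form a basis at zero.
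\item Let $f\colon A\to B$ be a continuous homomorphism with $gf=0$, and suppose that $g(B)$ is closed. Then restriction of characters gives
\[
\Ker(f^\star)/\im(g^\star)\xrightarrow{\cong}(\Ker(g)/\im(f))^\star .
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $\coker(g)$ is countable, the image of an open subgroup of $B$ is an analytic subgroup of countable index in $C$. It has the Baire property and is not meagre. So it is open by Pettis' theorem \cite[Thms.~9.9, 21.6]{Kechris}. For the second claim, replace $C$ by $g(B)$.

(2) A continuous character of $A\subset B$ kills $A\cap B_0$ for some open subgroup $B_0$. Extend it from $A/(A\cap B_0)$ to the discrete group $B/B_0$.

(3) Surjectivity follows from (2). A continuous character which kills $\Ker(g)$ descends to a continuous character of $g(B)$ by (1), and this extends to $C$ by (2).
\end{proof}

Note that $\im(f)$ need not be closed in (3). We shall also use that a subgroup is closed as soon as its intersection with some open subgroup is closed. Finally, if $H_1\to H_2$ is a homomorphism of group schemes of finite type over a local field $\kappa$, then the image of $H_1(\kappa)$ is closed in $H_2(\kappa)$. Indeed, it is a locally closed subgroup by \cite[Thm.~1.2]{GGMB}.

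\subsection{Two-dimensional local fields}\label{sec:2loc}
Let $F$ be a complete discrete valuation field of characteristic $p$ whose residue field $\kappa$ is a local field. For $p^e\ge n$, the $p^e$-th powers in $\sO_F/\fm_F^n$ form a field, canonically isomorphic to $\kappa^{p^e}$. We topologize each finite $\sO_F/\fm_F^n$-module as a vector space over this field. Suppose that $k'\subset\sO_F$ is a local field of which $\kappa$ is a finite extension. Then we get the same topology by viewing the module as a $k'$-vector space, since both topologies are that of a $k'^{p^e}$-vector space.

The Kato topology on $F^\times$ is the group topology for which $\sO_F^\times=\varprojlim_n(\sO_F/\fm_F^n)^\times$ is open. It is pro-countable. If $T$ is an $F$-torus with cocharacter module $M$, split by a finite Galois extension $L/F$ with group $G$, we give $T(F)=(M\otimes L^\times)^G$ the induced topology. This is independent of $L$ by Lemma~\ref{lem:Top}(1).

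For $n=p^sm$ with $p\nmid m$, put $\Z/n(2)=\mu_m^{\otimes2}\oplus W_s\Omega^2_{\log}[-2]$. Let $\Q/\Z(2)$ be the colimit of these complexes.

\begin{thm}[Kato]\label{thm:Kato}
\begin{enumerate}
\item There are compatible isomorphisms $\inv_F\colon H^3(F,\Z/n(2))\to\frac1n\Z/\Z$, which commute with corestriction.
\item The pairing $(w,a)\mapsto\inv_F(w\cup a)$ induces an isomorphism $\Br(F)\cong(F^\times)^\star$. For $w\in\Br(\sO_F)=\Br(\kappa)$, its value is $v_F(a)\inv_\kappa(w)$.
\end{enumerate}
\end{thm}

See \cite[\S~6, Thm.~1]{Kato1} and \cite[\S~3.2, Prop.~1; \S~3.5]{Kato2}. We shall also use that the Brauer group of an excellent Henselian discrete valuation field does not change under completion \cite[Lem.~21]{Kato3}.

\subsection{Regular curves}
\begin{prop}\label{prop:Known}
Let $X$ be a regular projective curve with function field $K$.
\begin{enumerate}
\item We have $\sum_x\inv_{K_x}(\xi)=0$ for every $\xi\in H^3(K,\Q/\Z(2))$.
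\item For a torus $T$ over a dense open $U\subset X$ and for $p\nmid n$, the pairing
\[
H^i(U,T[n])\times H^{4-i}_c(U,T'[n])\to H^4_c(U,\mu_n^{\otimes2})\cong\Z/n
\]
is a perfect pairing of finite groups.
\item Some power of $p$ kills all classes in $\Br(X)$ that vanish at every closed point.
\item The group $\Picc^0_X(k)$ is compact and has an open pro-$p$ subgroup.
\item The group $\Br(X)$ is countable.
\end{enumerate}
\end{prop}
\begin{proof}
We may replace $k$ by $H^0(X,\sO_X)$. A uniformizer of $k$ is then not a $p$-th power in $K$. As $[k:k^p]=p$, the extension $K/k$ is separable, and $X$ is geometrically integral.

Part (1) is the reciprocity law of \cite[\S~5]{KS}. It follows from the case of the projective line by corestriction along a separable map $X\to{\mathbb P}^1_k$.

There is a finite radicial surjection $X'\to X$ with $X'$ a smooth curve over a finite purely inseparable extension of $k$. On $X'$, part (2) is the combination of Poincar\'e duality with Tate's local duality, as in the proof of \cite[Thm.~1.3]{HS}. It carries over to $X$ by the topological invariance of the \'etale site. By \cite[Thm.~9.2]{Saito}, a class in $\Br(X')$ which vanishes at all closed points is zero. This gives (3), by taking the norm from $X'$ to $X$.

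By \cite[\S~9.2, Prop.~4]{BLR}, the smooth group $\Picc^0_X$ contains neither $\G_a$ nor $\G_m$ over any separable algebraic extension of $k$. So it has a N\'eron model of finite type over $\sO_k$ \cite[\S~10.2, Thm.~1]{BLR}. This gives (4).

For (5), choose a regular proper flat model $\sY$ of $X$ over $\sO_k$ \cite{Lipman}. Then $\Br(\sY)=0$ \cite[Thm.~10.3.1]{CTS}. By purity \cite[Thm.~3.7.7]{CTS} and excision, $\Br(X)$ embeds in the finite product of the groups $\Br(K^h_\eta)$. Here $K^h_\eta$ is the Henselization of $K$ at a generic point $\eta$ of the special fibre. Its completion is $E((\varpi))$ for a global field $E$. So $K^h_\eta$ has the same Brauer group as the Henselization of $E(\varpi)$, which is a countable field.
\end{proof}

\section{Construction of the pairings}\label{sec:Pairing}
In this section we define the groups $H^q_{cc}$, the trace map and the pairings. We fix a regular curve $U$ with compactification $X$, and a torus $T=M\otimes\G_m$ over $U$.

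\subsection{Cohomology with compact support}
All our sheaves are defined on the small \'etale sites of $U$, $\Spec(\sO_x)$ and $\Spec(K_x)$, together with pull-back maps. Let $\sC(W,\sF)$ be the Godement complex of $\sF$ on such a scheme $W$. It is exact in $\sF$ and has a cup product. With a compatible choice of geometric points, there is a multiplicative restriction map $r\colon\sC(U,\sF)\to\sC(U_\infty,\sF)$. We put
\[
\sC^q_{cc}(U,\sF)=\sC^q(U,\sF)\oplus\sC^{q-1}(U_\infty,\sF),\qquad d(a,a')=(da,\,ra-da'),
\]
and denote the cohomology of this complex by $H^q_{cc}(U,\sF)$. This is the analogue of the definition used over global fields in \cite{DH}. With $\partial(a')=(0,a')$, there is an exact sequence
\begin{equation}\label{eqn:cc}
\cdots\to H^{q-1}(U_\infty,\sF)\xrightarrow{\partial}H^q_{cc}(U,\sF)\to H^q(U,\sF)\xrightarrow{r}H^q(U_\infty,\sF)\to\cdots.
\end{equation}
For a finite locally constant sheaf we have $H^q_{cc}=H^q_c$, because $K_x$ has the same Galois group as the Henselization $K^h_x$.

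Let $Z\subset U$ be a finite set of closed points and $U_0=U\setminus Z$. Define $H^q_{cc}(U,Z;\sF)$ in the same way, with $U_\infty$ replaced by $U_\infty\sqcup\coprod_{z\in Z}\Spec(\sO_z)$. This group maps to both $H^q_{cc}(U,\sF)$ and $H^q_{cc}(U_0,\sF)$.

\begin{lem}\label{lem:Glue}
The map $H^q_{cc}(U,Z;T)\to H^q_{cc}(U_0,T)$ is bijective, and there is a Mayer--Vietoris sequence
\[
\cdots\to H^q(U,T)\to H^q(U_0,T)\oplus\bigoplus_{z\in Z}H^q(\sO_z,T)\to\bigoplus_{z\in Z}H^q(K_z,T)\to\cdots.
\]
\end{lem}
\begin{proof}
By excision, both claims say that $H^q_z(\sO^h_{U,z},T)\to H^q_z(\sO_z,T)$ is bijective for all $q$. The Hochschild--Serre spectral sequence reduces this to $T=\G_m$. The two rings have the same value group, and their higher cohomology groups are those of $k(z)$. It remains to compare $H^q(K^h_z,\G_m)$ with $H^q(K_z,\G_m)$ for $q\ge2$. For $q=2$ we recalled this in \S~\ref{sec:2loc}. For $q\ge3$ there is no $p$-torsion, and the prime-to-$p$ part is Galois cohomology with coefficients in the roots of unity.
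\end{proof}

We therefore obtain maps $j_!$ and an exact sequence
\begin{equation}\label{eqn:shriek}
\cdots\to H^q_{cc}(U_0,T)\xrightarrow{j_!}H^q_{cc}(U,T)\to\bigoplus_{z\in Z}H^q(\sO_z,T)\xrightarrow{\partial}H^{q+1}_{cc}(U_0,T)\to\cdots.
\end{equation}
Apply this to $\G_m$ on $X$ and $Z=D=X\setminus U$. We have $\sO_x^\times=\varprojlim_n(\sO_x/\fm_x^n)^\times$, and $H^q(\sO_x,\G_m)=H^q(\sO_x/\fm_x^n,\G_m)$ for $q\ge1$. It follows that
\[
H^q_{cc}(U,\G_m)={\varprojlim}_nH^q(X,\Ker(\G_{m,X}\to\G_{m,nD})),
\]
which is the definition in \cite{KRS}.

\subsection{The trace map}
We write $\Omega^i$ for differentials over $\F_p$, and put $B^i=d\Omega^{i-1}$ and $\nu^i=\Omega^i_{\log}$. The local ring of $X$ at a closed point $x$ has a $p$-basis with two elements, which is also a $p$-basis of $\sO_x$. So $\Omega^1_X$ is locally free of rank two, and $\Omega^i_X/B^i_X$ is locally free as an $\sO_X$-module through Frobenius. Both are compatible with completion. On all our schemes we have the exact sequences (see \cite[\S~2]{Shiho})
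\begin{equation}\label{eqn:Cartier}
0\to\G_m\xrightarrow{p}\G_m\xrightarrow{\dlog}\nu^1\to0,\qquad
0\to\nu^i\to\Omega^i\xrightarrow{1-C^{-1}}\Omega^i/B^i\to0.
\end{equation}
Moreover, $W_s\Omega^2_{\log}$ is a successive extension of copies of $\nu^2$.

An affine curve and the fields $K_x$ have $cd_p\le1$ and $cd_\ell\le3$. The rings $\sO_x$ have $cd_p\le1$ and $cd_\ell\le2$. Write $\sO_x=\F((u))[[\pi]]$ with $\F$ finite. Then $\Omega^2_{\sO_x}=\fm_x\dlog u\wedge\dlog\pi$, and $a\mapsto a-a^p$ is surjective on $\fm_x$. Hence $H^1(\sO_x,\nu^2)=0$, and so
\begin{equation}\label{eqn:unr}
H^q(\sO_x,\Q/\Z(2))=0\quad\text{for }q\ge3.
\end{equation}

If $U$ is affine, then $H^4_{cc}(U,\Q/\Z(2))$ is the cokernel of $r$ in degree three. By \eqref{eqn:unr} and Proposition~\ref{prop:Known}(1), the sum of the $\inv_{K_x}$ over $x\notin U$ induces
\[
\Tr\colon H^4_{cc}(U,\Q/\Z(2))\to\Q/\Z .
\]
For any $U$, \eqref{eqn:unr} gives a map
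\[
H^4_{cc}(U,\Q/\Z(2))\cong H^4_{cc}(U,Z;\Q/\Z(2))\to H^4_{cc}(U_0,\Q/\Z(2)).
\]
If $U$ is affine, it commutes with the traces by construction. If $U=X$, we use it to define $\Tr$. The result does not depend on $Z\neq\emptyset$, by the affine case.

\subsection{The pairings}\label{sec:Formal}
Let $\sG$ be the two-term flat resolution of $\G_m$ given by the free abelian sheaf $\Z[\G_m]$ and the kernel of $\Z[\G_m]\to\G_m$. Put $\sP=\sG\otimes\sG$. From now on, cochains with values in $T$ are cochains with values in $M\otimes\sG$. Contraction of characters with cocharacters gives a product of $T$ and $T'$ with values in $\sP$.

The Kummer sequence and $\dlog\wedge\dlog$ give a morphism $\sP\otimes\Q/\Z\to\Q/\Z(2)[2]$. A sheaf of $\Q$-vector spaces has no cohomology in degrees $\ge2$ on $U$, and none in degrees $\ge1$ on $U_\infty$. This shows that $H^q(U,T)$ and $H^q_{cc}(U,T)$ are torsion for $q\ge2$. It also gives maps
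\[
H^3_{cc}(U,\sP)\cong H^2_{cc}(U,\sP\otimes\Q/\Z)\to H^4_{cc}(U,\Q/\Z(2))\xrightarrow{\Tr}\Q/\Z
\]
and, in the same way, $\inv_F\colon H^2(F,\sP)\to\Q/\Z$. We fix signs so that $\Tr\circ\,\partial=\sum\inv_{K_x}$ on $H^2(U_\infty,\sP)$.

The cup product now defines the pairings $\pair{\ ,\ }$ of Theorem~\ref{thm:Main}. We write the class of higher degree first. This is a variant of the construction of \cite[\S~1]{HS}. We also get local pairings $H^q(F,T')\times H^{2-q}(F,T)\to\Q/\Z$, whose sum over $U_\infty$ we denote by $\pair{\ ,\ }_\infty$. The following properties come from the naturality of cup products and from the compatibilities of $\Tr$ noted above.
\begin{enumerate}
\item[(P1)] $\pair{w,\partial t}=\pair{rw,t}_\infty$ for $w$ of degree two, and $\pair{\partial v,a}=\pair{v,ra}_\infty$.
\item[(P2)] The map $j_!$ is adjoint to restriction from $U$ to $U_0$.
\item[(P3)] If $U$ is affine and $V\to U$ is finite \'etale, the pairings for $R_{V/U}\G_m$ on $U$ are those for $\G_m$ on $V$. The same holds locally. Here we use that $\inv_F$ commutes with corestriction.
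\item[(P4)] If $w$ is the Bockstein of a class $\wt w$ with coefficients in $T'\otimes^L\Z/n$, then $\pair{w,c}=\pm\Tr(\wt w\cup\ov c)$, where $\ov c$ is the reduction of $c$ modulo $n$.
\end{enumerate}
For affine $U$ and $p\nmid n$, the map $\Tr$ sends $H^4_c(U,\mu_n^{\otimes2})$ onto $\frac1n\Z/\Z$. It is therefore bijective on this group, and may be used in Proposition~\ref{prop:Known}(2).

Let $V\to U$ be a connected finite \'etale Galois cover which splits $T$. Put $Q=R_{V/U}(T_V)$, $T_1=Q/T$ and $Q_1=R_{V/U}((T_1)_V)$. These are tori split by $V$, and $Q$ and $Q_1$ are powers of $R_{V/U}\G_m$. We have an embedding $T_1\subset Q_1$ and exact sequences
\begin{equation}\label{eqn:Res}
0\to T\to Q\to T_1\to0,\qquad 0\to T_1'\to Q'\to T'\to0.
\end{equation}
A bar will denote the image in $T_1$ or in $T'$. We use the same notation over a field.

\section{Duality for tori over two-dimensional local fields}\label{sec:Local}
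Let $F$ be as in \S~\ref{sec:2loc}, and let $T$ be an $F$-torus split by a finite Galois extension $L/F$ with group $G$. We extend Theorem~\ref{thm:Kato}(2) to $T$.

\begin{lem}\label{lem:Loc-closed}
The image of $Q(F)$ is closed in $T_1(F)$.
\end{lem}
\begin{proof}
For a torus $R$ split by $L$, with cocharacter module $M_R$, put
\[
R(F)_0=(M_R\otimes\sO_L^\times)^G,\qquad R_{(n)}=(M_R\otimes(\sO_L/\fm_L^n)^\times)^G.
\]
Choose a coefficient field $\kappa\subset\sO_F$. Then $R_{(n)}$ is the group of $\kappa$-points of a $\kappa$-group scheme of finite type, functorially in $R$. So $Q_{(n)}\to(T_1)_{(n)}$ has closed image.

We use a construction of Serre \cite[\S~1.4]{Serre}. Let $\pi$ be a uniformizer of $F$, let $\alpha\in\sO_L$ generate a normal basis, and put $A=\pi^m\sO_F[G]\alpha$. For large $m$ we have $A\cdot A\subset\pi A$. Then $1+A$ is a group. It is complete for the filtration by the $1+\pi^iA$, whose graded pieces are isomorphic to $\kappa[G]$. Thus $H^1(G,M\otimes(1+A))=0$. Choose $n$ with $\fm_L^n\subset A$. It follows that
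\[
H^1(G,M\otimes\sO_L^\times)\to H^1(G,M\otimes(\sO_L/\fm_L^n)^\times)
\]
is injective. So an element of $T_1(F)_0$ lifts to $Q(F)_0$ if and only if its image in $(T_1)_{(n)}$ lifts to $Q_{(n)}$. Hence the image of $Q(F)_0$ is closed.

The quotient of $\im(Q(F))\cap T_1(F)_0$ by $\im(Q(F)_0)$ embeds in the kernel of $H^1(G,M\otimes\sO_L^\times)\to H^1(G,M\otimes L^\times)$. This kernel is a torsion quotient of $M^G$, so it is finite. Therefore $\im(Q(F))$ meets the open subgroup $T_1(F)_0$ in a closed subgroup.
\end{proof}

\begin{thm}\label{thm:Local}
We have $H^q(F,T)=0$ for $q\ge3$, and the local pairing induces an isomorphism $H^2(F,T')\xrightarrow{\cong}T(F)^\star$.
\end{thm}
\begin{proof}
As $cd_p(F)\le1$ and $cd_\ell(F)\le3$, the vanishing needs proof only for $H^3(F,T)\{\ell\}$. This group is a quotient of $H^3(F,M\otimes\Q_\ell/\Z_\ell(1))$. Corestriction from $L$ maps onto the latter group, because $cd_\ell(F)\le3$. If $\kappa_L$ is the residue field of $L$, then $H^3(L,\Q_\ell/\Z_\ell(1))\cong H^2(\kappa_L,\Q_\ell/\Z_\ell)=0$.

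It follows that $H^2(F,-)$ is right exact on short exact sequences of tori. This gives the first of the two exact sequences
\begin{gather*}
H^2(F,Q_1')\to H^2(F,Q')\to H^2(F,T')\to0,\\
Q_1(F)^\star\to Q(F)^\star\to T(F)^\star\to0.
\end{gather*}
The second comes from Lemmas~\ref{lem:Loc-closed} and~\ref{lem:Top}(3), since $T_1(F)$ is a closed subgroup of $Q_1(F)$. The pairing maps the first sequence to the second. It is bijective on the first two terms by (P3) and Theorem~\ref{thm:Kato}.
\end{proof}

\section{The Brauer group of a regular affine curve}\label{sec:Split}
Let $V$ be a regular affine curve, with compactification $Y$ and function field $L$. Put $D=Y\setminus V$, $k_Y=H^0(Y,\sO_Y)$ and $C(V)=H^1_{cc}(V,\G_m)$. For $w\in\Br(V)$, let $\chi_w$ be the character $\pair{w,-}$ of $C(V)$. Our goal is the following.

\begin{thm}\label{thm:Split}
The map $w\mapsto\chi_w$ is an isomorphism $\Br(V)\xrightarrow{\cong}C(V)^\star$.
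\end{thm}

\subsection{The topology of the class group}
We have $C(V)=\varprojlim_n\Pic(Y|nD)$, where $\Pic(Y|nD)$ is the group of line bundles on $Y$ trivialized along $nD$. It is the group of $k$-points of the rigidified Picard scheme $\Picc_{Y|nD}$. This is a smooth $k$-group scheme which carries a universal rigidified line bundle \cite[\S\S~8.1--8.4]{BLR}. So $C(V)$ is a pro-countable group. The maps $j_!$ and pull-back along finite covers are continuous, since they come from morphisms of Picard schemes.

Put $I=\prod_{y\in D}L_y^\times$ and $I^0=\prod_{y\in D}\sO_y^\times$. Let $I^1\subset I^0$ consist of the elements whose image in each $k(y)^\times$ is a principal unit of the local field $k(y)$. Then $I^1$ is open in $I$, and $I/I^1$ is finitely generated. From \eqref{eqn:shriek} we get an inclusion $H^2_{cc}(V,\G_m)\subset\Br(Y)$ and an exact sequence of continuous homomorphisms
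\begin{equation}\label{eqn:Class}
0\to k_Y^\times\to I^0\xrightarrow{\partial}C(V)\to\Pic(Y)\to0.
\end{equation}

\begin{lem}\label{lem:Class}
\begin{enumerate}
\item The map $C(V)\to\Pic(Y)$ is open, and $I^0/k_Y^\times\to C(V)$ is a closed embedding. The group $\Pic^0(Y)$ is profinite with an open pro-$p$ subgroup.
\item The group $C(V)^\star$ is torsion, and $C(V)\{\ell\}$ is finite.
\end{enumerate}
\end{lem}
\begin{proof}
The cokernel of $C(V)\to\Picc_Y(k)$ embeds in the countable group $\Br(k_Y)$. So (1) follows from Lemma~\ref{lem:Top}(1) and Proposition~\ref{prop:Known}(4).

The group $(I^0)^\star$ is torsion by Theorem~\ref{thm:Kato}, and $\Pic(Y)^\star$ is torsion by (1). Hence $C(V)^\star$ is torsion. The groups $I^1$ and $I^1\cap k_Y^\times$ are uniquely $\ell$-divisible. So $I^0/k_Y^\times$ is an extension of a finitely generated group by a uniquely $\ell$-divisible one. As $\Pic(Y)\{\ell\}$ is finite by (1), so is $C(V)\{\ell\}$.
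\end{proof}

\subsection{Continuity of the pairing}
As in \cite[Prop.~11.2]{KRS}, we use that the evaluation of a Brauer class is locally constant.

\begin{lem}\label{lem:Cont}
The character $\chi_w$ is continuous for every $w\in\Br(V)$.
\end{lem}
\begin{proof}
By (P1) and Theorem~\ref{thm:Kato}, $\chi_w$ is continuous on $I^0$. So it factors through $\Pic(Y|nD)$ for some $n$. The class of a closed point $z\in V$ is, up to a universal sign, the image under $j_!\partial$ of a uniformizer of $L_z$. By (P1), (P2) and Theorem~\ref{thm:Kato}(2), the value of $\chi_w$ on this class is $\inv_{k(z)}w(z)$, up to the same sign.

Let $\Divv^d$ be the quasi-projective $k$-scheme of relative effective Cartier divisors of degree $d$ on $Y$ which are disjoint from $D$. It maps to $\Picc_{Y|nD}$. Pull $w$ back to the universal divisor, and let $\alpha\in\Br(\Divv^d)$ be its norm. For $E=\sum m_z[z]\in\Divv^d(k)$ we have
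\[
\inv_k\alpha(E)=\sum m_z\inv_{k(z)}w(z)
\]
by \cite[Prop.~3.8.1, Lem.~3.8.6]{CTS}. So $\chi_w$ is locally constant on $\Divv^d(k)$ by \cite[Prop.~10.5.2]{CTS}.

By weak approximation, every element of $\Pic(Y|nD)$ is a difference of effective divisors on $V$. Thus $\Ker(\chi_w)\subset\Pic(Y|nD)$ is the union, over all $d$ and $e$, of the images of closed subsets of $\Divv^d(k)\times\Divv^e(k)$. It is therefore a countable union of compact sets. It also has finite index, since $w$ is torsion. By Baire's theorem it is open.
\end{proof}

\subsection{Serre duality for absolute differentials}
For a vector bundle $\sE$ on $Y$ we have $H^0_{cc}(V,\sE)=0$ and
\[
H^1_{cc}(V,\sE)=\Big(\bigoplus_{y\in D}\sE\otimes L_y\Big)\Big/\sE(V)={\varprojlim}_nH^1(Y,\sE(-nD)).
\]
This is a limit of finite-dimensional $k$-vector spaces under surjective maps, so it is pro-countable. For a closed point $y\in Y$, let $\Res_y$ be the composite
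\[
\Omega^2_{L_y}\xrightarrow{\delta}H^1(L_y,\nu^2)\xrightarrow{\inv}\tfrac1p\Z/\Z=\F_p,
\]
where $\delta$ is the projection to $\Omega^2/B^2$ followed by the boundary map of \eqref{eqn:Cartier}. By the reciprocity law and \eqref{eqn:unr}, $\tau=\sum_y\Res_y$ is well defined on
\[
H^1(Y,\Omega^2)=\coker\Big(\Omega^2_L\to\bigoplus_{y\in Y}\Omega^2_{L_y}/\Omega^2_{\sO_y}\Big).
\]
We also write $\tau$ for its pull-back to $H^1_{cc}(V,\Omega^2)$.

\begin{lem}\label{lem:Serre}
Every continuous character of $H^1_{cc}(V,\Omega^1)$ is of the form $\eta\mapsto\tau(\omega\wedge\eta)$ with $\omega\in\Omega^1(V)$.
\end{lem}
\begin{proof}
Write $L_y=\F((u))((\pi))$. The map
\[
\sum a_{ij}u^i\pi^j\dlog u\wedge\dlog\pi\mapsto\Tr_{\F/\F_p}(a_{00})
\]
is nonzero, and kills $B^2$ and the image of $1-C^{-1}$. Since $H^1(L_y,\nu^2)$ has order $p$, this map is a nonzero multiple of $\Res_y$. Hence $\Res_y$ is nonzero on $\pi^{-1}\Omega^2_{\sO_y}$. By \S~\ref{sec:2loc}, it is also continuous on each of the $k$-vector spaces $\pi^{-n}\Omega^2_{\sO_y}/\Omega^2_{\sO_y}$. A finite sum of these maps onto $H^1(Y,\Omega^2)$, so $\tau$ is continuous.

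Fix a nontrivial continuous character $\psi$ of $k$. Every continuous character of a finite-dimensional $k$-vector space is the composite of a linear form with $\psi$. By Serre duality, there is a map $\theta$ from $\Omega^2_Y$ to the dualizing sheaf $\omega_{Y/k}$ such that $\tau=\psi\circ{\rm tr}\circ H^1(\theta)$. Both sheaves are invertible. If $\theta$ vanished at $y$, it would factor through $\Omega^2_Y(y)$. Then $\tau$ would kill $\pi^{-1}\Omega^2_{\sO_y}/\Omega^2_{\sO_y}$, which is false. So $\theta$ is an isomorphism.

The pairing $\Omega^1\otimes\Omega^1\to\Omega^2$ is perfect. By Serre duality again, the continuous characters of $H^1(Y,\Omega^1(-nD))$ are the maps $\tau(\omega\wedge-)$ with $\omega\in H^0(Y,\Omega^1(nD))$. Every continuous character of the limit comes from one of these groups.
\end{proof}

\begin{lem}\label{lem:dlog}
The group $C(V)$ has no $p$-torsion, $pC(V)$ is closed, and
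\[
\dlog\colon C(V)/p\to H^1_{cc}(V,\Omega^1)
\]
is a closed embedding.
\end{lem}
\begin{proof}
We first show that $\dlog\colon\Pic(Y|(n+1)D)\to H^1(Y,\Omega^1(-nD))$ is continuous. Let $W\subset\Picc_{Y|(n+1)D}$ be an affine open subset with \'etale coordinates $z_i$ over $k$. Then $\Omega^1_{Y\times W}$ is the direct sum of the pull-back of $\Omega^1_Y$ and the free module on the $dz_i$. Let $\sI$ be the ideal of $D\times W$. The universal bundle has a class in $H^1(Y\times W,\Ker(\sO^\times\to(\sO/\sI^{n+1})^\times))$. Its image under $\dlog$ in $H^1(Y\times W,\sI^n\Omega^1_{Y\times W})$ has the form $\alpha+\sum\beta_i\,dz_i$, with
\[
\alpha\in H^1(Y,\Omega^1(-nD))\otimes_k\sO(W),\qquad\beta_i\in H^1(Y,\sO(-nD))\otimes_k\sO(W).
\]
The map in question sends $\zeta\in W(k)$ to $\alpha(\zeta)+\sum\beta_i(\zeta)\,d(z_i(\zeta))$. This is continuous because $d\colon k\to\Omega^1_k$ is continuous.

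By \eqref{eqn:Cartier} and the vanishing of $H^0_{cc}$ for vector bundles, we have $H^0_{cc}(V,\nu^1)=0$ and
\[
H^1_{cc}(V,\nu^1)=\Ker\big(1-C^{-1}\colon H^1_{cc}(V,\Omega^1)\to H^1_{cc}(V,\Omega^1/B^1)\big).
\]
The maps $1$ and $C^{-1}$ come from $\sO_Y$-linear maps ${\rm Fr}_*\Omega^1\to{\rm Fr}_*(\Omega^1/B^1)$ and $\Omega^1\to{\rm Fr}_*(\Omega^1/B^1)$, where ${\rm Fr}$ is the absolute Frobenius. Applying ${\rm Fr}_*$ does not change the topology of $H^1_{cc}$, since $({\rm Fr}_*\sE)(-nD)={\rm Fr}_*(\sE(-pnD))$ and $k$ is finite over $k^p$. So both maps are continuous, and $H^1_{cc}(V,\nu^1)$ is a closed subgroup of $H^1_{cc}(V,\Omega^1)$. Finally, we have an exact sequence
\[
0\to C(V)\xrightarrow{p}C(V)\xrightarrow{\dlog}H^1_{cc}(V,\nu^1)\to H^2_{cc}(V,\G_m).
\]
The last group lies in $\Br(Y)$, so it is countable by Proposition~\ref{prop:Known}(5). We conclude by Lemma~\ref{lem:Top}(1).
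\end{proof}

\subsection{Proof of Theorem~\ref{thm:Split}}
We first show:
\begin{equation}\label{eqn:Claim}
\text{every $\chi\in C(V)^\star[p]$ equals $\chi_w$ for some $w\in\Br(V)[p]$.}
\end{equation}
By Lemmas~\ref{lem:dlog}, \ref{lem:Top}(2) and~\ref{lem:Serre}, there is $\omega\in\Omega^1(V)$ with $\chi(c)=\tau(\omega\wedge\dlog c)$. Let $\delta\omega\in H^1(V,\nu^1)$ be the boundary of its class modulo $B^1$, and let $w\in\Br(V)[p]$ be the image of $\delta\omega$. Exterior product with a section of $\nu^1$ maps the second sequence of \eqref{eqn:Cartier} for $i=1$ to the one for $i=2$. Using (P4), we get, up to universal signs,
\[
\chi_w(c)=\Tr(\delta\omega\cup\dlog c)=\Tr\,\delta(\omega\wedge\dlog c)=\tau(\omega\wedge\dlog c).
\]
The last equality holds because $\omega\wedge\dlog c$ comes from $\bigoplus_{y\in D}\Omega^2_{L_y}$, and $\delta$ anticommutes with $\partial$. This proves \eqref{eqn:Claim}.

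The group $\Br(V)$ is $p$-divisible, since $H^2(V,\nu^1)=0$. Let $\chi\in C(V)^\star$ have order $p^m$. By induction on $m$, we can write $p\chi=\chi_{pw}$. Applying \eqref{eqn:Claim} to $\chi-\chi_w$ shows that $\chi$ comes from $\Br(V)$. If $p\nmid n$, then $C(V)/n$ embeds in $H^2_c(V,\mu_n)$. By Proposition~\ref{prop:Known}(2) and (P4), each of its characters comes from $\Br(V)[n]$. As $C(V)^\star$ is torsion, this proves surjectivity.

Let $N$ be the kernel. By (P1), (P2) and Theorem~\ref{thm:Kato}, each $w\in N$ vanishes in $\Br(L_y)$ for every closed point $y\in Y$. So $w$ lies in $\Br(Y)$ by Lemma~\ref{lem:Glue}, and it vanishes at all closed points. By Proposition~\ref{prop:Known}(3), a power of $p$ kills $N$. On the other hand, $N$ is $p$-divisible. Indeed, write $w\in N$ as $pw_1$. By \eqref{eqn:Claim}, $\chi_{w_1}=\chi_{w_2}$ with $pw_2=0$. Then $w_1-w_2\in N$ and $w=p(w_1-w_2)$. Hence $N=0$. \qed

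\section{Duality for tori on affine curves}\label{sec:Affine}
In this section we prove Theorem~\ref{thm:Main} when $U$ is affine. We fix a connected finite \'etale Galois cover $V\to U$ with group $G$ which splits $T$, and keep the notations of \eqref{eqn:Res} and \S~\ref{sec:Split}.

\subsection{The topologies}\label{sec:Top}
We give $T(U_\infty)=(M\otimes I)^G$ the product of the Kato topologies, and its subgroup $T(U)$ the induced topology. We have $H^0_{cc}(U,T)=0$. Put $C(U,T)=H^1_{cc}(U,T)$. The Hochschild--Serre spectral sequence gives
\[
C(U,T)=(M\otimes C(V))^G,
\]
and we topologize $C(U,T)$ as a closed subgroup of $M\otimes C(V)$. This pro-countable topology is functorial in $T$. It is independent of $V$ by Lemma~\ref{lem:Top}(1).

Next, consider the complex of pro-countable groups
\begin{equation}\label{eqn:K}
Q(U_\infty)\xrightarrow{f}C(U,Q)\oplus T_1(U_\infty)\xrightarrow{g}C(U,T_1),
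\end{equation}
where $f(s)=(\partial s,\ov s)$ and $g(c,t)=\ov c-\partial t$.

\begin{lem}\label{lem:H1}
The group $\Ker(g)$ consists of the classes of the pairs $((a,s),\ov s)$, where $a\in\sC^1(U,T)$ is a cocycle and $s\in\sC^0(U_\infty,Q)$ satisfies $ds=ra$. Sending such a pair to $a$ gives an isomorphism $\Ker(g)/\im(f)\cong H^1(U,T)$.
\end{lem}
\begin{proof}
Let $\sD\subset\sC_{cc}(U,Q)$ be the subcomplex of pairs $(a,s)$ in which $a$ has values in $T$. There is an exact sequence of complexes
\[
0\to\sD\to\sC_{cc}(U,Q)\oplus\sC(U_\infty,T_1)[-1]\to\sC_{cc}(U,T_1)\to0,
\]
with maps $(a,s)\mapsto((a,s),\ov s)$ and $((a,s),t)\mapsto(\ov a,\ov s-t)$. As $H^0_{cc}(U,T_1)=0$, we get $H^1(\sD)=\Ker(g)$. We also have the exact sequence
\[
Q(U_\infty)\to H^1(\sD)\to H^1(U,T)\to H^1(U_\infty,Q),
\]
whose last term vanishes by Hilbert's Theorem 90.
\end{proof}

Thus $\Ker(g)$ classifies $T$-torsors on $U$ with a trivialization over $V_\infty$. We give $H^1(U,T)$ the quotient topology, which need not be Hausdorff. It is functorial in $T$. For $T=\G_m$ and $V=U$, it is the quotient of the topology of $\Pic(X)$, by Lemma~\ref{lem:Class}(1).

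This topology is also independent of $V$. Indeed, use tildes for a larger cover. The continuous map $\Ker(g)\oplus\wt Q(U_\infty)\to\Ker(\wt g)$ is surjective by Lemma~\ref{lem:H1}. It is therefore open, and the two quotient topologies agree.

\subsection{Vanishing and countability}
\begin{lem}\label{lem:Vanish}
We have $H^q(U,T)=0$ for $q\ge3$, and $H^q_{cc}(U,T)=0$ for $q\ge4$.
\end{lem}
\begin{proof}
For $q\ge3$, the group $H^q(U,T)[p]$ is a quotient of $H^{q-1}(U,T/p)=0$. The group $H^q(U,T)\{\ell\}$ is a quotient of $\varinjlim_mH^q(U,T[\ell^m])$, which vanishes for $q\ge4$. For $q=3$, this colimit is dual to $\varprojlim_mH^1_c(U,T'[\ell^m])=\varprojlim_mC(U,T')[\ell^m]$. The latter is zero by Lemma~\ref{lem:Class}(2). The second claim follows from \eqref{eqn:cc} and Theorem~\ref{thm:Local}.
\end{proof}

\begin{prop}\label{prop:Count}
For every torus $T$ over $U$, the groups $H^2_{cc}(U,T)$ and $H^3_{cc}(U,T)$ are countable. If $R_1\to R_2$ is a surjection of tori whose kernel is a torus, then $C(U,R_1)\to C(U,R_2)$ is open.
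\end{prop}
\begin{proof}
We have seen that $H^2_{cc}(V,\G_m)$ is countable. By Lemma~\ref{lem:Vanish}, (P1) and Theorems~\ref{thm:Split} and~\ref{thm:Kato},
\[
H^3_{cc}(V,\G_m)=\coker(\Br(V)\to\Br(V_\infty))=\coker(C(V)^\star\to I^\star).
\]
By Lemmas~\ref{lem:Class}(1) and~\ref{lem:Top}(2), every continuous character of $I^0/k_Y^\times$ extends to $C(V)$. So this cokernel is an extension of $(k_Y^\times)^\star$ by a quotient of $(I/I^0)^\vee$. Both groups are countable. This proves the first claim for $Q$.

The norm $Q\to T$ is surjective, and its kernel $T_2$ is a torus. Since $H^4_{cc}(U,T_2)=0$, the group $H^3_{cc}(U,T)$ is a quotient of $H^3_{cc}(U,Q)$. So $H^3_{cc}$ is countable for every torus. The exact sequence
\[
H^2_{cc}(U,Q)\to H^2_{cc}(U,T)\to H^3_{cc}(U,T_2)
\]
now shows that $H^2_{cc}(U,T)$ is countable. For the last claim, the cokernel embeds in $H^2_{cc}(U,\Ker(R_1\to R_2))$, and Lemma~\ref{lem:Top}(1) applies.
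\end{proof}

\subsection{Duality in degrees two and one}
\begin{thm}\label{thm:Two}
The pairing induces an isomorphism $H^2(U,T')\xrightarrow{\cong}C(U,T)^\star$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:Vanish}, the sequence
\[
H^2(U,Q_1')\to H^2(U,Q')\to H^2(U,T')\to0
\]
is exact. By (P3) and Theorem~\ref{thm:Split}, the theorem holds for $Q$ and $Q_1$. In particular, the characters defined by $H^2(U,T')$ are restrictions of continuous characters of $C(U,Q)$, so they are continuous. By Proposition~\ref{prop:Count}, the image of $C(U,Q)$ is open in $C(U,T_1)$. It is therefore closed in $C(U,Q_1)$. Lemma~\ref{lem:Top}(3) shows that
\[
C(U,Q_1)^\star\to C(U,Q)^\star\to C(U,T)^\star\to0
\]
is exact. We conclude by comparing the two sequences.
\end{proof}

\begin{thm}\label{thm:One}
The pairing induces an isomorphism $H^2_{cc}(U,T')\xrightarrow{\cong}H^1(U,T)^\star$.
\end{thm}
\begin{proof}
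Let $(w,v)\in H^2(U,Q')\oplus H^2(U_\infty,T_1')$ act on the middle term of \eqref{eqn:K} by
\begin{equation}\label{eqn:char}
(c,t)\mapsto\pair{w,c}-\pair{v,t}_\infty .
\end{equation}
By Theorems~\ref{thm:Two} and~\ref{thm:Local} and (P1), the continuous dual of \eqref{eqn:K} is then
\[
H^2(U,T_1')\xrightarrow{g^\star}H^2(U,Q')\oplus H^2(U_\infty,T_1')\xrightarrow{f^\star}H^2(U_\infty,Q'),
\]
with $g^\star(w_1)=(w_1,rw_1)$ and $f^\star(w,v)=rw-v$. The image of $g$ is open by Proposition~\ref{prop:Count}. So Lemma~\ref{lem:Top}(3) gives
\begin{equation}\label{eqn:mid}
\Ker(f^\star)/\im(g^\star)\xrightarrow{\cong}H^1(U,T)^\star .
\end{equation}

We now identify the left side. Let $\sD'$ be the complex with terms
\[
\sC^q(U,Q')\oplus\sC^q(U_\infty,T_1')\oplus\sC^{q-1}(U_\infty,Q')
\]
and differential $d(w,v,w')=(dw,dv,rw-v-dw')$. As $H^1(U_\infty,Q')=0$, we have $H^2(\sD')=\Ker(f^\star)$. The map $(w,v,w')\mapsto(\ov w,\ov{w'})$ is a surjection $\sD'\to\sC_{cc}(U,T')$. The map $w_1\mapsto(w_1,rw_1,0)$ is a quasi-isomorphism from $\sC(U,T_1')$ to its kernel. Since $H^3(U,T_1')=0$, we obtain
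\[
\Ker(f^\star)/\im(g^\star)\cong H^2_{cc}(U,T').
\]

It remains to check that \eqref{eqn:mid} is then given by the cup product. Let $(w,v,w')$ be a $2$-cocycle of $\sD'$, so that $v=rw-dw'$, and put $\beta=(\ov w,\ov{w'})$. Let $c=(a,s)$ be as in Lemma~\ref{lem:H1}. In $\sC^3_{cc}(U,\sP)$ we have
\[
w\cup c=(w\cup a,\ rw\cup s),\qquad\beta\cup a=(w\cup a,\ w'\cup ra)=(w\cup a,\ w'\cup ds).
\]
As $d(w'\cup s)=dw'\cup s-w'\cup ds$ and $v\cup s=v\cup\ov s$, it follows that
\[
w\cup c-\beta\cup a=(0,\ v\cup\ov s+d(w'\cup s)).
\]
Taking traces gives $\pair{\beta,a}=\pair{w,c}-\pair{v,\ov s}_\infty$, which is \eqref{eqn:char}.
\end{proof}

\begin{remk}\label{remk:sing}
Continuous characters separate the points of $C(U,T)$. So the pairing of Theorem~\ref{thm:Two} is non-degenerate on both sides. This fails for $\G_m$ on every affine curve $U$ which is not regular. Indeed, let $\wt U$ be its normalization, put $U_\infty=\wt U_\infty$, and define the trace by pulling back to $\wt U$. The map $H^1_{cc}(U,\G_m)\to H^1_{cc}(\wt U,\G_m)$ has the nonzero kernel $\bigoplus_x\sO^\times_{\wt U,x}/\sO^\times_{U,x}$, and this kernel is orthogonal to $\Br(U)$.
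\end{remk}

\section{Duality for tori on projective curves}\label{sec:Proj}
Let $T$ be a torus over a regular projective curve $X$, split by a connected finite \'etale Galois cover $Y\to X$ with group $G$. We topologize $H^0(X,T)=(M\otimes k_Y^\times)^G$ using the local field $k_Y$. We give $H^1(X,T)$ the unique group topology for which the norm $M\otimes\Pic(Y)\to H^1(X,T)$ is continuous and open. We reduce to the affine case by removing one point.

\begin{lem}\label{lem:Point}
Some closed point $z\in X$ splits completely in $Y$.
\end{lem}
\begin{proof}
As in Proposition~\ref{prop:Known}, we may assume that there is a finite separable map $X\to{\mathbb P}^1_k$. Let $h\colon Y\to{\mathbb P}^1_k$ be the composite. Choose a finite separable extension $k'/k$ and a $k'$-point of $Y$ at which $h$ is \'etale. By the inverse function theorem, $h(Y(k'))$ contains a nonempty open subset of $k'$. So it contains a primitive element of $k'/k$. The corresponding closed point $y$ satisfies $k(y)=k(h(y))$. Its image in $X$ splits completely, because the cover is Galois and \'etale.
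\end{proof}

Fix such a point $z$. Put $U=X\setminus\{z\}$, and let $V$ be its inverse image in $Y$. The torus $T$ is split over $\sO_z$. So \eqref{eqn:shriek} gives an exact sequence
\begin{equation}\label{eqn:Proj}
0\to H^0(X,T)\to T(\sO_z)\xrightarrow{\partial}C(U,T)\xrightarrow{j_!}H^1(X,T)\to0.
\end{equation}
The first map is a topological embedding. The maps $M\otimes C(V)\to C(U,T)$ and $M\otimes C(V)\to M\otimes\Pic(Y)$ are continuous and open, by Proposition~\ref{prop:Count} and Lemma~\ref{lem:Class}. Hence $j_!$ is a topological quotient. In particular, the topology of $H^1(X,T)$ does not depend on $Y$.

\begin{lem}\label{lem:Proj-closed}
The image of $\partial$ in \eqref{eqn:Proj} is closed.
\end{lem}
\begin{proof}
We work inside $M\otimes C(V)$. By Lemma~\ref{lem:Class}(1), $E=\partial(M\otimes I^1)$ is an open subgroup of the closed subgroup $\partial(M\otimes I^0)$. It is the quotient of $M\otimes I^1$ by the compact group $M\otimes(I^1\cap k_Y^\times)$. So $M\otimes I^1\to E$ is a closed map, and $J=(M\otimes I^1)^G$ has closed image.

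Let $t\in T(\sO_z)=(M\otimes I^0)^G$, and suppose that $\partial t=\partial u$ with $u\in M\otimes I^1$. Then $|G|\partial t=\partial(\sum_{\sigma\in G}\sigma u)$ lies in $\partial J$. The group $(\partial T(\sO_z)\cap E)/\partial J$ is thus torsion. It is also finitely generated, so it is finite. Hence $\partial T(\sO_z)\cap E$ is closed, and so is $\partial T(\sO_z)$.
\end{proof}

\begin{thm}\label{thm:Proj}
The pairings induce isomorphisms $H^2(X,T')\cong H^1(X,T)^\star$ and $H^3(X,T')\cong H^0(X,T)^\star$. Moreover, $H^q(X,T)=0$ for $q\ge4$.
\end{thm}
\begin{proof}
Consider the restriction map
\[
\phi\colon H^2(U,T')\to H^2(K_z,T')/H^2(\sO_z,T').
\]
As $T'$ is split over $\sO_z$, we have $H^1(K_z,T')=0$ and $H^2(\sO_z,T')\subset H^2(K_z,T')$. So $\Ker(\phi)=H^2(X,T')$ by Lemma~\ref{lem:Glue}. The cohomology of $T'$ on $U$, $\sO_z$ and $K_z$ vanishes in degrees $\ge3$. This gives the last assertion. Together with \eqref{eqn:cc} and \eqref{eqn:shriek}, it also shows that $j_!\partial$ identifies $\coker(\phi)$ with $H^3(X,T')$.

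By Theorems~\ref{thm:Two} and~\ref{thm:Kato}(2) and (P1), $\phi$ is identified with the map $\partial^\star\colon C(U,T)^\star\to T(\sO_z)^\star$. Its kernel is $H^1(X,T)^\star$, since $j_!$ is a topological quotient. Its cokernel is $H^0(X,T)^\star$ by Lemmas~\ref{lem:Proj-closed} and~\ref{lem:Top}(3). The resulting isomorphisms are given by the pairings on $X$, by (P1) and (P2).
\end{proof}

\noindent\emph{End of the proof of Theorem~\ref{thm:Main}.}
If $U$ is affine, apply Theorem~\ref{thm:One} to $T$ and Theorem~\ref{thm:Two} to $T'$. Both groups in the third pairing are zero, and Lemma~\ref{lem:Vanish} gives the remaining vanishing. If $U$ is projective, apply Theorem~\ref{thm:Proj} to $T$ and to $T'$. \qed

\section{Duality in degree zero}\label{sec:Zero}
We return to the setting of \S~\ref{sec:Affine} and prove Theorem~\ref{thm:Zero}. Note that $H^1_{\rm fppf}(U,T[n])=H^0(U,T\otimes^L\Z/n)$.

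\begin{prop}\label{prop:Finite}
For every $n\ge1$, the cup product and the trace induce an isomorphism
\[
H^0(U,T\otimes^L\Z/n)\xrightarrow{\cong}H^2_{cc}(U,T'\otimes^L\Z/n)^\vee .
\]
\end{prop}
\begin{proof}
For $p\nmid n$ this is Proposition~\ref{prop:Known}(2). Let $n$ be a power of $p$. Then $T\otimes^L\Z/n$ is the sheaf $T/n$, which is exact in $T$. As $cd_p\le1$ on $U$ and $U_\infty$, we have $H^3_{cc}(U,T'/n)=0$. So both sides are left exact functors of $T$. Using $0\to T\to Q\to Q_1$, we are reduced to $\G_m$ on $V$.

By Lemma~\ref{lem:dlog}, multiplication by $p$ on $C(V)$ is injective with closed image. It is thus a closed embedding, and so is multiplication by $n$. The subgroup $nI\subset I$ is closed too, as one sees from power series expansions. Hence
\[
\partial\colon I/n\to C(V)/n
\]
is a map of pro-countable groups. The subgroup $\partial I+nC(V)$ is the inverse image of a finite union of cosets of the closed subgroup $n\Pic(Y)$. So this map has closed image. Let $A$ be its kernel.

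We have $H^0_{cc}(V,\G_m/n)=C(V)[n]=0$ and $C(V)/n\subset H^1_{cc}(V,\G_m/n)$. Also $H^0(V_\infty,\G_m/n)=I/n$. So \eqref{eqn:cc} gives $H^0(V,\G_m/n)=A$. It also gives
\begin{align*}
H^2_{cc}(V,\G_m/n)&=\coker(\Br(V)[n]\to\Br(V_\infty)[n])\\
&=\coker((C(V)/n)^\star\to(I/n)^\star)=A^\star,
\end{align*}
by Theorems~\ref{thm:Split} and~\ref{thm:Kato} and Lemma~\ref{lem:Top}(3). Under these identifications the cup product is evaluation of characters, up to sign. The group $A^\star$ is countable by Proposition~\ref{prop:Count}. An infinite abelian group of finite exponent has uncountably many characters, so every discrete quotient of $A$ is finite. Thus $A$ is profinite, and $A=(A^\star)^\vee$.
\end{proof}

\noindent\emph{End of the proof of Theorem~\ref{thm:Zero}.}
As $H^2_{cc}(U,T')$ and $H^3_{cc}(U,T')$ are torsion, we have $H^3_{cc}(U,T')=\varinjlim_nH^2_{cc}(U,T'\otimes^L\Z/n)$. So (1) is the limit of Proposition~\ref{prop:Finite}.

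Every continuous character of $T(U)$ extends to $T(U_\infty)$. By Theorem~\ref{thm:Local} and (P1), the map $H^3_{cc}(U,T')\to T(U)^\star$ is therefore well defined and surjective. Let $\Delta$ be its kernel. The group $T(U)=(M\otimes\sO(V)^\times)^G$ has an open profinite subgroup with finitely generated quotient. So $(T(U)^\star)^\vee=\varprojlim_nT(U)/n$. Comparing (1) with the exact sequence
\[
0\to{\varprojlim}_nT(U)/n\to{\varprojlim}_nH^1_{\rm fppf}(U,T[n])\to\Ta(H^1(U,T))\to0,
\]
we find that $\Delta^\vee\cong\Ta(H^1(U,T))$. This group is torsion-free. By restriction and corestriction, it embeds in $(M\otimes\Ta(\Pic(V)))^G$ with cokernel killed by $|G|$.

The group $\Pic(V)$ contains $\Pic^0(Y)/\Gamma$ with finite index. Apply $R\Hom(\Q/\Z,-)$ to the inclusion $\Gamma\subset\Pic^0(Y)$. Since $\Gamma$ is finitely generated and $\Pic^0(Y)$ is profinite, we get
\[
\Ta(\Pic(V))=\Ker(\Gamma\otimes\wh\Z\to\Pic^0(Y)).
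\]
Hence $\Delta^\vee$ is a subgroup of finite index in $\Ker(\Lambda\otimes\wh\Z\to M\otimes\Pic^0(Y))$. The image of this last map is the closure of $\Lambda$. By Lemma~\ref{lem:Class}(1), it is the product of a finite group and a free $\Z_p$-module, whose rank we called $\rho_p$. So the $\ell$-component of $\Delta^\vee$ is free of rank $\rho$ over $\Z_\ell$, and its $p$-component is free of rank $\rho-\rho_p$ over $\Z_p$. This proves (2), and the last assertion follows. \qed

\section{Duality over the function field}\label{sec:Field}
We deduce Theorem~\ref{thm:Field} by shrinking the curve, following the strategy of \cite{HS}. Below, $U$ runs through the dense affine open subsets of $X$ over which the $K$-torus $T$ extends to a torus. For $z\in U$ and $q=1,2$, the map $H^q(\sO_z,T)\to H^q(K_z,T)$ is injective. This follows from Hilbert's Theorem 90, because a uniformizer of $K_z$ splits the valuation of its maximal unramified extension equivariantly.

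By Lemma~\ref{lem:Glue}, $C(U\setminus Z,T)$ classifies $T$-torsors on $U$ with trivializations over $U_\infty$ and over $\sO_z$ for $z\in Z$. These objects have no nontrivial automorphisms. So $C(K,T)$ classifies $T$-torsors on $U$ with trivializations over $U_\infty$ and over $\sO_z$ for all $z\in U$. If the torsor is trivial over $K$, comparing trivializations gives an element of $\bP^0(T)$, unique up to $T(K)$. Conversely, each element of $\bP^0(T)$ gives such an object through the maps $j_!\partial$. Each class in $\Sha^1(T)$ extends to some $U$, and admits all these local trivializations. We obtain an exact sequence
\begin{equation}\label{eqn:Idele}
0\to\bP^0(T)/T(K)\to C(K,T)\to\Sha^1(T)\to0.
\end{equation}
In the same way, $P(U):=\coker(\bP^0(T)\to C(U,T))$ is the image of $C(U,T)$ in $H^1(K,T)$. The groups $P(U)$ decrease with $U$, and their intersection is $\Sha^1(T)$. Let $\Sha^2(U,T')$ be the kernel of $H^2(U,T')\to\prod_{x\in X}H^2(K_x,T')$.

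\begin{lem}\label{lem:Sha}
The group $P(U)$ is finite, and $\Sha^2(U,T')\cong P(U)^\vee$. For small $U$, we have $P(U)=\Sha^1(T)$ and $\Sha^2(U,T')=\Sha^2(T')$.
\end{lem}
\begin{proof}
Norms from $M\otimes C(V)$ are trivial in $H^1(K,T)$. So $P(U)$ is killed by $|G|$, and it is a discrete quotient of $C(U,T)$ by Proposition~\ref{prop:Count}. By (P1) and (P2), a class $w\in H^2(U,T')$ takes the value $\sum_x\pair{w,t_x}$ on the image of $(t_x)\in\bP^0(T)$. Theorems~\ref{thm:Two} and~\ref{thm:Local} now give $P(U)^\vee=\Sha^2(U,T')$. This group lies in the image of $H^2_{cc}(U,T')$, so it is countable. As $P(U)$ has finite exponent, it is finite.

It follows that the groups $P(U)$ stabilize. By (P2), so do the groups $\Sha^2(U,T')$, whose colimit is $\Sha^2(T')$.
\end{proof}

\noindent\emph{End of the proof of Theorem~\ref{thm:Field}.}
Lemma~\ref{lem:Sha} gives the second pairing. Take $U$ so small that the last assertion of the lemma holds for both $T$ and $T'$. By \eqref{eqn:Idele}, the map $C(K,T)\to C(U,T)$ is then surjective. So
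\[
C(K,T)^\star={\varinjlim}_U\,C(U,T)^\star={\varinjlim}_U\,H^2(U,T')=H^2(K,T').
\]
This gives the first pairing. The first term of \eqref{eqn:Idele} is open in the second. Dualizing this sequence for $T'$, we get
\begin{equation}\label{eqn:Last}
0\to\Sha^2(T)\to H^2(K,T)\to(\bP^0(T')/T'(K))^\star\to0.
\end{equation}

By Theorem~\ref{thm:One} and (P2), $H^1(K,T')^\star=\varprojlim_ZH^2_{cc}(U\setminus Z,T)$, where $Z$ runs through the finite sets of closed points of $U$. Put $E_Z=H^1(U_\infty,T)\times\prod_{z\in Z}H^1(\sO_z,T)$. Lemma~\ref{lem:Glue} gives an exact sequence
\begin{multline*}
H^1(U,T)\to E_Z\xrightarrow{\partial}H^2_{cc}(U\setminus Z,T)\to H^2(U,T)\\
\to H^2(U_\infty,T)\times\prod_{z\in Z}H^2(\sO_z,T).
\end{multline*}
A class in $H^1(U,T)$ which vanishes on $U_\infty$ has its generic fibre in $P(U)=\Sha^1(T)$. It therefore vanishes over every $\sO_z$. So the images of $H^1(U,T)$ in the groups $E_Z$ form a constant inverse system. Passing to the limit, we get an exact sequence
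\[
H^1(U,T)\to{\varprojlim}_ZE_Z\to H^1(K,T')^\star\to\Sha^2(U,T)=\Sha^2(T).
\]
By (P1), the middle map is the sum of the local pairings.

The last map is surjective. Indeed, lift an element of $\Sha^2(U,T)$ to $\beta\in H^2_{cc}(U,T)$. The groups $H^1(\sO_z,T)=H^1(k(z),T)$ are finite. So by \eqref{eqn:shriek}, the lifts of $\beta$ to the groups $H^2_{cc}(U\setminus Z,T)$ form an inverse system of nonempty finite sets. Its limit is nonempty.

As $U$ shrinks, the union of the groups $\varprojlim_ZE_Z$ is $\bP^1(T)$. We obtain the exact sequence
\[
0\to\Sha^1(T)\to H^1(K,T)\to\bP^1(T)\to H^1(K,T')^\star\to\Sha^2(T)\to0.
\]
Splicing it with \eqref{eqn:Idele} and \eqref{eqn:Last} completes the proof. \qed

\end{document}
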